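\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\nb}{{\mathbb N}}
\newcommand{\zb}{{\mathbb Z}}
\newcommand{\qb}{{\mathbb Q}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\bd}{\overline{\dim}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\centerline{\Large\bf An elementary proof of Moreira's theorem}
\medskip
\centerline{\Large\bf on the Markov and Lagrange spectra}

\vskip .3in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:} We give a short proof of Moreira's theorem that the Markov and Lagrange spectra have the same Hausdorff dimension in each half-line $(-\infty,t)$, and that this dimension is continuous in $t$. The proof uses neither the scale recurrence lemma nor any earlier theorem on sums or projections of Cantor sets.

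\section{Introduction and statement of the result}

The quality of the rational approximations of an irrational number $\al$ is measured by
$$k(\al)=\limsup_{q\to\infty}\Big(q\min_{p\in\zb}|q\al-p|\Big)^{-1}.$$
Dirichlet's theorem gives $k(\al)\ge1$, and Hurwitz's theorem gives the sharp bound $k(\al)\ge\sqrt5$.

\head{Definition 1:} The {\it Lagrange spectrum} $L$ is the set of finite values of $k$.
\medskip

Markov ([Ma]) showed that $L\cap(-\infty,3)$ is a sequence increasing to $3$. At the other end, Hall ([H]) found a half-line in $L$, and Freiman ([F]) found the largest one. The part in between is studied through continued fractions. Let $\sigma$ be the shift on $\Sigma=(\nb^*)^{\zb}$, and for $\te=(a_n)\in\Sigma$ put
$$f(\te)=a_0+[0;a_1,a_2,\dots]+[0;a_{-1},a_{-2},\dots],\qquad m(\te)=\sup_{n\in\zb}f(\sigma^n\te).$$

\head{Definition 2:} The {\it Markov spectrum} $M$ is the set of finite values of $m$.
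\medskip

Let $\al=[a_0;a_1,a_2,\dots]$, and complete $(a_n)_{n\ge1}$ to $\te\in\Sigma$ with $1$'s. Perron's formula ([P], [CF]) says that $k(\al)=\limsup_{n\to+\infty}f(\sigma^n\te)$. Thus $k(\al)$ is finite exactly when $\te$ is bounded, and in that case
\begin{equation}\label{perron}
k(\al)=\max_{\omega(\al)}f,
\end{equation}
where $\omega(\al)$ is the compact, $\sigma$-invariant set of limit points of $\sigma^n\te$ as $n\to+\infty$. In particular $L\subset M$.

Write $HD$ for Hausdorff dimension and $\bd$ for upper box dimension, both being $0$ for the empty set. Let $d(t)=HD(L\cap(-\infty,t))$ and $D(t)=HD(k^{-1}(-\infty,t))$. Our purpose is to prove the main theorem of [Mo1].

\head{Theorem 1 (Moreira):} {\sl For all $t\in\re$,
$$d(t)=HD(M\cap(-\infty,t))=\bd(L\cap(-\infty,t))=\bd(M\cap(-\infty,t)).$$
The function $d$ is continuous and non-decreasing, and maps $\re$ onto $[0,1]$. Furthermore:

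i) $D$ is a continuous function from $\re$ to $[0,1)$, $D(t)=HD(k^{-1}(-\infty,t])$, and $d(t)=\min\{1,2D(t)\}$;

ii) $\max\{t\mid d(t)=0\}=3$;

iii) $d(\sqrt{12}-\delta)=1$ for some $\delta>0$.}
\medskip

We keep the three-part plan of [Mo1], which is also that of its dynamical version [CMM] (see the book [LMMR] for both topics). Each part becomes simpler.

{\bf 1)} {\it Sums of Cantor sets.} The deepest ingredient of [Mo1] is a formula for the dimension of a sum of regular Cantor sets. Its proofs in [Mo2] and [S] rest on the scale recurrence lemma of Moreira and Yoccoz ([MY]). The proof of Hochman and Shmerkin ([HS]) rests on CP-chains and local entropy averages. In Sections 2 and 3 we prove the case we need from H\"older's inequality. The point is that we never have to decide which slopes are good. Among $n$ evenly spaced slopes one is good over a long range of scales, and each of the $n$ can be reached at a cost independent of that range.

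{\bf 2)} {\it A large complete shift below level $t$.} Moreira's idea is to cut words at two places which look alike and where the continuation is not extremal, and to concatenate the middle pieces. We use this idea, but weigh words at the critical exponent, where the total weight is subexponential. One application of the pigeonhole principle then gives enough middle pieces. The construction of many candidate pairs of cuts and the exclusion argument that chooses among them are not needed.

{\bf 3)} {\it A sum of Cantor sets inside $L$.} As in [Mo1], we discard two extremal words and concatenate longer and longer central pieces of a sequence. Baire's theorem replaces the explicit search for the position where the Markov value is attained.

Apart from the results of Markov and Perron quoted above, we use only textbook facts. The main one is Bowen's formula, recalled in Section 3. No numerical estimate of a dimension is needed for iii).

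\section{A dimension estimate for sets containing many projections}

We use the maximum norm. A compact set $E$ is {\it $\ga$-regular} if it carries a probability measure $\nu$ such that, for some $C$,
$$C^{-1}r^\ga\le\nu(B(z,r))\le Cr^\ga\qquad(z\in E,\ 0<r\le1).$$
Fix a $\ga$-regular set $E\subset[0,1]^2$, with $\ga>0$, and a point $(x_0,y_0)\in E$. By a {\it projection} we mean a map $\pi(x,y)=\phi(x)+\psi(y)$ on $[0,1]^2$, where $\phi,\psi$ are $C^1$ with non-vanishing derivatives and $\log|\phi'|$, $\log|\psi'|$ are $2$-Lipschitz. Its {\it size} is $|\phi'(x_0)|$ and its {\it slope} is $\log|\psi'(y_0)/\phi'(x_0)|$.

\head{Proposition 1.} {\it Let $S\subset\re$ be compact and non-empty. Suppose that for each $n\ge1$ there is $c_n>0$ with the following property. For all $z\in S$, $0<r\le c_n$ and $1\le i\le n$, some projection $\pi_i$ has size at least $c_nr$, has slope within $1/n$ of $i/n$, and satisfies $\pi_i(E)\subset S\cap[z-2r,z+2r]$. Then $HD(S)\ge\min\{1,\ga\}$.}
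\medskip

Step 1 below is the usual count behind Marstrand's projection theorem. Such counts are combined with tree constructions in [Mo2], [S], [PS] and [GMR]. The conclusion of Step 2 is a nonlinear variant of a theorem of Orponen ([O]) on finitely many projections of a $1$-regular set.

\head{Proof:} Fix $0<s<\min\{1,\ga\}$ and a large $n$, depending only on $E$ and $s$. Given $z$ and $r$, take $\pi_1,\dots,\pi_n$ as in the statement. In Steps 1 and 2 we divide each $\pi_i$ by its size.

Let $Q_1\subset[0,1]^2$ be a closed square of side $1/n$ which contains $(x_0,y_0)$ and has $\nu(Q_1)>0$. On $Q_1$ both partial derivatives of each $\pi_i$ have modulus in $[1/2,3]$, so $\pi_i$ is $6$-Lipschitz there. Divide $Q_1$ into $n^2$ equal closed squares, call those which meet $E$ its {\it children}, and continue in the same way. Squares of generation $N$ have side $n^{-N}$.

\smallskip
{\it Step 1: overlaps are few on average.} For a child $Q'$ of $Q$, let $\kappa_i(Q')\ge1$ be the number of children $Q''$ of $Q$ with $\pi_i(Q')\cap\pi_i(Q'')\ne\emptyset$. We claim that
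\begin{equation}\label{overlap}
\frac1n\sum_{i=1}^n\kappa_i(Q')\le n^{\ga-s}.
\end{equation}
Let $\rho$ be the side of $Q'$. Let the centres of $Q'$ and $Q''\ne Q'$ differ by a vector $(\xi,\eta)$ of norm $l\rho$, so that $1\le l<n$. If their images under $\pi_i=\phi+\psi$ meet, the mean value theorem gives $(x,y)\in Q_1$ with
$$|\phi'(x)\xi+\psi'(y)\eta|\le6\rho .$$
One of the two terms has modulus at least $l\rho/2$. So if $l\ge24$, the logarithms of their moduli differ by at most $24/l$, and hence
$$\big|\log|\xi/\eta|-i/n\big|\le24/l+5/n.$$
The images therefore meet for at most $60n/l$ values of $i$. This bound is trivial when $l<24$.

By regularity, $O(R^\ga)$ children $Q''$ have $l\le R$. Indeed, the concentric squares of side $3\rho$ have bounded overlap, have measure at least $\rho^\ga/C$ each, and lie in a ball of radius $(R+2)\rho$ centred in $E$. Summing over dyadic ranges of $l$, the left side of \eqref{overlap} is at most
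$$1+O\Big(\sum_{1\le2^j\le n}2^{j(\ga-1)}\Big)=O\big(n^{\max\{0,\ga-1\}}\log n\big),$$
with constants depending only on $E$. This proves \eqref{overlap} for large $n$.

\smallskip
{\it Step 2: one of the projections is large.} Fix $N$. For a square $Q$ of generation at most $N$, let $U_i(Q)$ be the image under $\pi_i$ of the union of the squares of generation $N$ contained in $Q$. Let $G(Q)=\prod_{i=1}^n|U_i(Q)|^{1/n}$, where $|\cdot|$ is Lebesgue measure.

If a point lies in $U_i(Q')$ for exactly $j$ children $Q'$ of $Q$, each of them has $\kappa_i(Q')\ge j$. Hence $|U_i(Q)|\ge\sum_{Q'}|U_i(Q')|/\kappa_i(Q')$. By H\"older's inequality, and then by \eqref{overlap} and the arithmetic-geometric mean inequality,
$$G(Q)\ \ge\ \sum_{Q'}\frac{G(Q')}{\prod_i\kappa_i(Q')^{1/n}}\ \ge\ n^{s-\ga}\sum_{Q'}G(Q').$$
There are at least $\nu(Q_1)n^{N\ga}/C$ squares of generation $N$, and each has $G\ge n^{-N}/2$. So $G(Q_1)\ge c\,n^{N(s-1)}$ with $c=\nu(Q_1)/(2C)$, and $|U_i(Q_1)|\ge c\,n^{N(s-1)}$ for some $i$. Every point of $U_i(Q_1)$ is within $7n^{-N}$ of a maximal $n^{-N}$-separated subset of $\pi_i(E)$. That subset therefore has at least $P=\lceil c\,n^{Ns}/14\rceil$ points.

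\smallskip
{\it Step 3: iteration.} Put $\delta=c_nn^{-N}/7$, with $N$ so large that $\delta<1/3$. Undoing the normalization, we have found $P$ points of $S\cap[z-2r,z+2r]$ which are $7\delta r$-separated. So every interval of radius $3r\le3c_n$ centred in $S$ contains $P$ intervals of radius $3\delta r$, centred in $S$ and at least $\delta r$ apart. Neither $P$ nor $\delta$ depends on the interval. Repeating the construction gives a Cantor subset of $S$, and the mass distribution principle, with equal masses, gives $HD(S)\ge\log P/\log\delta^{-1}$. This ratio tends to $s$ as $N\to\infty$. \qed

\section{Cantor sets of continued fractions and their sums}

A {\it word} is a finite sequence $w=a_1\dots a_n$ of positive integers, and $w^*=a_n\dots a_1$ is its {\it transpose}. If $p'/q'$ and $p/q$ are the last two convergents of $[0;a_1,\dots,a_n]$, we put
$$\phi_w(x)=[0;a_1,\dots,a_n+x]=\frac{p'x+p}{q'x+q},\qquad I(w)=\phi_w([0,1]),\qquad\|w\|=q^{-2}.$$
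For the empty word, $\phi_w$ is the identity and $\|w\|=1$. We have $\phi_{uv}=\phi_u\circ\phi_v$. The elementary estimates (A1)--(A4) on these objects are listed in the appendix. We order the words of a given length by the positions of the intervals $I(w)$, whose interiors are disjoint. Adding a common prefix either preserves or reverses this order.

An {\it alphabet} is a finite set $B$ of at least two words, all of the same even length. We write $B^*=\{w^*\mid w\in B\}$ and
$$K(B)=\{[0;w_1w_2\dots]\mid w_j\in B\}.$$
The {\it complete shift} $\Sigma(B)\subset\Sigma$ consists of all shifts of bi-infinite concatenations of words of $B$. It is compact, and we put $\mu(B)=\max_{\Sigma(B)}f$. By \eqref{perron},
\begin{equation}\label{KB}
K(B)\subset k^{-1}(-\infty,\mu(B)].
\end{equation}

We use Bowen's formula for the regular Cantor set $K(B)$ in the following form ([Fa, Chapter 5], [MU, Section 3]): {\it the dimension $h=HD(K(B))$ is positive, $K(B)$ is $h$-regular, and the sums $\sum_{w\in B^n}\|w\|^h$, $n\ge1$, lie between two positive constants.} By (A2), the same sums with a larger exponent tend to $0$. So (A1) shows that $HD(K(B^*))=h$ and that, for $0<s\le1$,
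\begin{equation}\label{bowen}
\sum_{w\in B}\|w\|^s\ge4\quad\Longrightarrow\quad HD(K(B))\ge s .
\end{equation}

Let $w$ be a non-empty word of even length and $x_w=[0;ww\dots]$. The matrix of $\phi_w$ is $M_w=\prod_j\left(\begin{smallmatrix}0&1\\1&a_j\end{smallmatrix}\right)\in SL_2(\zb)$. Its eigenvectors are $(x_w,1)$ and $(\bar x_w,1)$, where $\bar x_w<0$ is the Galois conjugate of $x_w$. Its larger eigenvalue $\la(w)=q'x_w+q$ is an irrational quadratic unit, and $\phi_w'(x_w)=\la(w)^{-2}$. Transposing the matrix gives $\la(w^*)=\la(w)$.

The next statement is a case of the non-arithmeticity of length spectra (cf. [D]). The last step of its proof comes from [Mo1, Proposition 1].

\head{Proposition 2.} {\it If $a\ne a'$ belong to an alphabet, then $\log\la(a^ja')/\log\la(a)$ is irrational for some $j\ge1$.}

\head{Proof:} Suppose not, and write $\la=\la(a)$, $\la_j=\la(a^ja')$. Each $\la_j$ has a power in common with $\la$, and this power is irrational. So all the $\la_j$ are units of $\qb(\la)$. Let $\xi,\eta$ be the diagonal entries of $M_{a'}$ in a basis where $M_a=\mathrm{diag}(\la,\la^{-1})$. Taking traces,
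$$\la_j+\la_j^{-1}=\xi\la^j+\eta\la^{-j}.$$
Hence $\xi>0$ and $\la_j\la^{-j}\to\xi$. The positive units of a real quadratic field form a discrete subgroup of $(0,\infty)$, so $\la_j=\xi\la^j$ for large $j$. It follows that $\xi\eta=1=\det M_{a'}$. Thus $M_{a'}$ is triangular in our basis and shares an eigenvector with $M_a$. Then $x_a=x_{a'}$ or $\bar x_a=\bar x_{a'}$, and either equality forces $a=a'$. \qed

\head{Corollary 1.} {\it For every alphabet $B$ and all words $u,v$, the set $S=\phi_u(K(B))+\phi_v(K(B^*))$ satisfies $HD(S)\ge\min\{1,2HD(K(B))\}$.}

\head{Proof:} Proposition 2 gives $a\in B$ and a concatenation $b$ of words of $B^*$ with $\log\la(b)/\log\la(a)\notin\qb$. We apply Proposition 1 to $E=K(B)\times K(B^*)$, which is $2HD(K(B))$-regular, with $(x_0,y_0)=(x_a,x_b)$.

Let $z=\phi_u(x)+\phi_v(y)$ with $(x,y)\in E$, and let $0<r<\min\{\|u\|,\|v\|\}$. Append to $u$ the successive words of $B$ in the expansion of $x$, stopping as soon as the resulting word $u'$ has $\|u'\|\le r$. Define $v'$ from $v$ and $y$ in the same way. By (A1), $\|u'\|,\|v'\|\ge cr$ with $c=c(B)>0$. For $j,l\ge0$, the map
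$$(x',y')\longmapsto\phi_{u'a^j}(x')+\phi_{v'b^l}(y')$$
is a projection by (A3), and it sends $E$ into $S\cap[z-2r,z+2r]$. Its size is at least $cr\la(a)^{-2j}/4$, and its slope is
$$\log\big|\phi_{v'}'(x_b)/\phi_{u'}'(x_a)\big|+\big(2j\log\la(a)-2l\log\la(b)\big).$$
The first term has modulus at most $C=\log(4/c)$. The values of the second are dense in $\re$, by Kronecker's theorem. Given $n$, fix a finite set of pairs $(j,l)$ whose values come within $1/n$ of every point of $[-C,C+1]$. This set does not depend on $z$ or $r$, so it provides the projections $\pi_1,\dots,\pi_n$ with a uniform constant $c_n$. \qed

\section{Dimensions of the spectra}

For $t\in\re$, the set $\Sigma_t=\{\te\mid m(\te)\le t\}$ is compact and invariant under shift and transposition. Its sequences have entries at most $T=\max\{1,\lfloor t\rfloor\}$. Let $W_n(t)$ be the set of words of length $n$ which occur in $\Sigma_t$, and put
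$$Z_n(t,s)=\sum_{w\in W_n(t)}\|w\|^s,\qquad\Delta(t)=\inf\{s>0\mid Z_n(t,s)<1\text{ for some }n\ge1\}.$$
By (A1), $Z_{n+n'}(t,s)\le Z_n(t,s)Z_{n'}(t,s)$. Hence $\sum_nZ_n(t,s)<\infty$ for $s>\Delta(t)$. It will turn out that $\Delta=D$.

\head{Lemma 1.} {\it a) $\Delta$ is non-decreasing and right-continuous, with values in $[0,1)$.

b) If $\Delta(t)>0$, then $1\le Z_n(t,\Delta(t))\le e^{o(n)}$.

c) $HD(k^{-1}(-\infty,t])\le\Delta(t)$ and $\bd(M\cap(-\infty,t])\le2\Delta(t)$.}

\head{Proof:} a) Monotonicity is clear. For fixed $n$, compactness gives $W_n(t')=W_n(t)$ for all $t'>t$ close to $t$. So an inequality $Z_n(t,s)<1$ persists for such $t'$, which is right-continuity. By (A3), the intervals $I(w1),\dots,I(wT)$ miss a proportion at least $1/(4T+4)$ of $I(w)$. So $Z_n(t,1)\le4(1-\frac1{4T+4})^n$, and $Z_n(t,s)<1$ for some $n$ and some $s<1$.

b) If $Z_n(t,\Delta(t))<1$, the same would hold for a smaller exponent, against the definition of $\Delta$. For each $\ve>0$, (A2) gives $Z_n(t,\Delta(t))\le(T+1)^{2n\ve}Z_n(t,\Delta(t)+\ve)$, and the last factor is bounded.

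c) Let $s>\Delta(t)$, and choose $n$ with $Z_n(t,s)<1$. The set $K$ of numbers $[0;w_1w_2\dots]$ with all $w_i\in W_n(t)$ has $HD(K)\le s$, because $\sum|I(w_1\dots w_j)|^s\le Z_n(t,s)^j\to0$. If $k(\al)\le t$, then $\omega(\al)\subset\Sigma_t$ by \eqref{perron}. So every word of length $n$ which occurs infinitely often in the expansion of $\al$ belongs to $W_n(t)$. Thus $\al$ lies in one of the countably many sets $a_0+\phi_w(K)$, and the first inequality follows.

Now let $K_t=\{[0;a_1,a_2,\dots]\mid(a_n)\in\Sigma_t\}$. By compactness and symmetry,
$$M\cap(-\infty,t]\subset f(\Sigma_t)\subset\{1,\dots,T\}+K_t+K_t .$$
Given $0<r<1$, take for each point of $K_t$ the shortest prefix $w$ of its expansion with $\|w\|\le r$. The intervals $I(w)$ cover $K_t$ and have length at most $r$. Since $\|w\|\ge r/(4T^2)$, there are at most $(4T^2/r)^s\sum_nZ_n(t,s)$ of them. So $\bd(K_t)\le s$ and $\bd(K_t+K_t)\le2s$. \qed

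\head{Lemma 2.} {\it If $0<s<\Delta(t)$, there is an alphabet $B$ with $\mu(B)<t$ and $\sum_{w\in B}\|w\|^s\ge6$.}
\medskip

This lemma is proved in Section 6.

\head{Lemma 3.} {\it Let $B$ be an alphabet with at least four words, and let $A$ be obtained from $B$ by removing its first and last words. There are an integer $c$ and words $u,v$ such that
$$c+\phi_u(K(A))+\phi_v(K(A^*))\subset L\cap(-\infty,\mu(B)].$$}

\head{Proof:} Take a sequence in $\Sigma(A)$ at which $f=\mu(A)$, divided into blocks from $A$. Consider the block following the one that contains position $0$. Replacing it by a suitable one of the two removed words increases $f$ strictly. Freeze a long central string $w$ of blocks of the new sequence, including these two, and let all other blocks vary in $A$. We obtain a compact set $X\subset\Sigma(B)$ on which $f>\mu(A)$.

For $\te\in X$, the limit points of $\sigma^n\te$ as $n\to\pm\infty$ lie in $\Sigma(A)$, so the supremum defining $m(\te)$ is attained. Thus $X$ is covered by the closed sets
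$$X_n=\{\te\in X\mid f(\sigma^n\te)\ge f(\sigma^j\te)\text{ for all }j\in\zb\},\qquad n\in\zb.$$
By Baire's theorem, some $X_n$ has non-empty interior in $X$. After freezing more blocks we may assume that $X=X_n$ and that $w$ covers position $n$. Write $w=v^*cu$, with the entry $c$ at that position. Then
$$m(X)=c+\phi_u(K(A))+\phi_v(K(A^*)),$$
and these values are at most $\mu(B)$.

It remains to show that $m(X)\subset L$. Let $\te=\dots\be_{-2}\be_{-1}w\be_1\be_2\ldots\in X$, with $\be_j\in A$. Put $w_j=\be_{-j}\dots\be_{-1}w\be_1\dots\be_j$ and $\al=[0;w_1w_2w_3\dots]$. Limits along positions at bounded distance from the central copies of $w$ give exactly the shifts of $\te$. All other points of $\omega(\al)$ lie in $\Sigma(A)$. Since $m(\te)>\mu(A)$, formula \eqref{perron} gives $k(\al)=m(\te)$. \qed

\section{Proof of the main result}

\noindent{\bf Proof of Theorem 1:} Suppose that $0<s<\Delta(t)$. Take $B$ from Lemma 2, and $A$ as in Lemma 3. Since $\|w\|\le1$ for every word, we have $\sum_{w\in A}\|w\|^s\ge4$, so $HD(K(A))\ge s$ by \eqref{bowen}. Recall that $\mu(B)<t$. Then \eqref{KB} and Lemma 1 c) give
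$$D(t)\ge s\qquad\text{and}\qquad\Delta(\mu(B))\ge s,$$
while Lemma 3 and Corollary 1 give $d(t)\ge\min\{1,2s\}$.

Let $s$ tend to $\Delta(t)$. We find that $D(t)\ge\Delta(t)$, that $\Delta$ is left-continuous at $t$, and that $d(t)\ge\min\{1,2\Delta(t)\}$. These three statements are trivial when $\Delta(t)=0$. By Lemma 1, $\Delta$ is therefore continuous, and
$$\Delta(t)\le D(t)\le HD(k^{-1}(-\infty,t])\le\Delta(t),$$
$$\min\{1,2\Delta(t)\}\le d(t)\le\bd(M\cap(-\infty,t))\le\min\{1,2\Delta(t)\}.$$
As $L\subset M$, both $HD(M\cap(-\infty,t))$ and $\bd(L\cap(-\infty,t))$ lie between the two middle terms of the last line. This proves the equality of the four dimensions, item i), and the continuity and monotonicity of $d$.

For ii), Markov's theorem gives $d(3)=0$. Let $t>3$ and $B=\{221^{2j},1^{2j+2}\}$, where exponents denote repetition. On $\Sigma(B)$ we have $f<3$ when $a_0=1$. When $a_0=2$, the value of $f$ tends uniformly to $2+[0;1,1,\dots]+[0;2,1,1,\dots]=3$ as $j\to\infty$. So $\mu(B)<t$ for large $j$, and $D(t)\ge HD(K(B))>0$ by \eqref{KB}. Hence $d(t)>0$.

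For iii), note that on $\{1,2\}^{\zb}$ we have $f\le2+2[0;1,2,1,2,\dots]=\sqrt{12}$. So $W_n(\sqrt{12})\supset\{1,2\}^n$. For a word $w$ with denominators $q',q$, put $R=R(w)=2q+q'$, so that $2q\le R\le3q$. Then $R(w1)=2R-q$ and $R(w2)=2R+q$, whence
$$\frac1{R(w1)}+\frac1{R(w2)}=\frac{4R}{4R^2-q^2}\ge\frac{36}{35}\cdot\frac1{R(w)}.$$
The empty word has $R=2$, so
$$Z_n(\sqrt{12},1/2)\ge\sum_{w\in\{1,2\}^n}\frac2{R(w)}\ge\Big(\frac{36}{35}\Big)^n.$$
By Lemma 1 b), this forces $\Delta(\sqrt{12})>1/2$. By continuity, $\Delta(\sqrt{12}-\delta)>1/2$ for some $\delta>0$, and then $d(\sqrt{12}-\delta)=1$. Finally, $d$ is continuous and takes the values $0$ and $1$, so it is onto $[0,1]$. \qed

\section{Proof of Lemma 2}

Write $\Delta=\Delta(t)$, $W_n=W_n(t)$ and $Z_n=Z_n(t,\Delta)$. The {\it weight} of a word $w$ is $\|w\|^\Delta$, and the weight of a set of words is the sum of their weights. Weights are submultiplicative and invariant under transposition. By Lemma 1 b), we can fix an even $N$ so large that, with $\ve=2\cdot2^{(1-N)\Delta}$,
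\begin{equation}\label{N}
2\ve^{1/3}Z_N<1\qquad\text{and}\qquad2^{1-N}<\frac1{4(T+2)}.
\end{equation}
Call the elements of $W_N$ {\it blocks}. By (A2), any two blocks have total weight at most $\ve$, and $\ve<1$. Let $n$ be large, and write each $w\in W_{nN}$ as a string of blocks $\be_1\dots\be_n$.

\smallskip
{\it Step 1: extreme blocks are rare.} An index $j$ is {\it right-extreme} for $w$ if $\be_j$ is the first or the last of the blocks $\be$ such that $\be_1\dots\be_{j-1}\be\in W_{jN}$. It is {\it left-extreme} if $n+1-j$ is right-extreme for $w^*$.

Fix a set $J$ of at least $n/3$ indices, and consider the words for which every $j\in J$ is right-extreme. Once $\be_1,\dots,\be_{j-1}$ are given, the possible $\be_j$ have total weight at most $\ve$ if $j\in J$, and at most $Z_N$ otherwise. So these words weigh at most $\ve^{n/3}Z_N^n$. Now sum over $J$ and use transposition. The words with at least $n/3$ right-extreme indices or at least $n/3$ left-extreme indices weigh at most $2(2\ve^{1/3}Z_N)^n$, which is less than $1/2$ for large $n$. Since $Z_{nN}\ge1$, the remaining words weigh at least $1/2$.

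\smallskip
{\it Step 2: choice of $B$.} Call $j\in\{2,\dots,n-2\}$ a {\it cut} of $w$ if $j$ is not left-extreme and $j+1$ is not right-extreme. Its {\it label} is $\be_{j-1}\be_j\be_{j+1}\be_{j+2}$. There are at most $V=T^{4N}$ labels. Each remaining word has at least $n/3-3$ cuts. For large $n$ it therefore has two cuts $i<j$ with the same label and with $j-i\ge n/(4V)\ge2$.

By the pigeonhole principle, one choice of $i$, $j$ and the label $\ga_1\ga_2\ga_3\ga_4$ serves for a family of words of weight at least $1/(2Vn^2)$. Let $B$ be the set of middle pieces $\be_{i+1}\dots\be_j$ of the words of this family. Then
$$\frac1{2Vn^2}\le Z_{iN}\Big(\sum_{v\in B}\|v\|^\Delta\Big)Z_{(n-j)N}.$$
By Lemma 1 b), the two outer factors are $e^{o(n)}$, uniformly in $i$ and $j$. The words of $B$ have the same even length, which is at least $nN/(4V)$. So (A2) gives
$$\sum_{v\in B}\|v\|^s\ge2^{(\Delta-s)(nN/(4V)-1)}e^{-o(n)}.$$
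Fix $n$ so large that this is at least $6$. In particular, $B$ is an alphabet.

\smallskip
{\it Step 3: $\mu(B)<t$.} Every $v\in B$ begins with $\ga_3\ga_4$ and ends with $\ga_1\ga_2$. So in a concatenation of words of $B$, each $v$ appears inside $\ga_1\ga_2\,v\,\ga_3\ga_4$. Since $j$ and $i$ are cuts, each $v\in B$ has the following two properties, which are transposes of each other.
\begin{itemize}
\item[(R)] The word $\ga_1\ga_2\,v\,\be$ occurs in $\Sigma_t$ for some block $\be<\ga_3$ and for some block $\be>\ga_3$.
\item[(L)] The word $\be\,v\,\ga_3\ga_4$ occurs in $\Sigma_t$ for some block $\be$ with $\be^*<\ga_2^*$ and for some block $\be$ with $\be^*>\ga_2^*$.
\end{itemize}

Take $\te\in\Sigma(B)$ with $f(\te)=\mu(B)$. Let $v=ucu'\in B$ be the word covering position $0$, with the entry $c$ at that position. Then
$$f(\te)=c+x+y,\qquad x\in I(u'\ga_3\ga_4),\quad y\in I((\ga_1\ga_2u)^*).$$
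By symmetry we may assume that $\|u'\ga_3\|\ge\|\ga_2u\|$. By (R), there is a block $\be$ such that $I(u'\be)$ lies to the right of $I(u'\ga_3)$ and $\ga_1\ga_2\,ucu'\be$ occurs in some $\tilde\te\in\Sigma_t$. Shift $\tilde\te$ so that this $c$ is at position $0$. Then
$$t\ge f(\tilde\te)=c+\tilde x+\tilde y,\qquad\tilde x\in I(u'\be),\quad\tilde y\in I((\ga_1\ga_2u)^*).$$
By (A4) for the first estimate, and (A1)--(A3) for the second,
$$\tilde x-x\ge\frac{\|u'\ga_3\|}{4(T+2)},\qquad|\tilde y-y|\le\|\ga_1\|\,\|\ga_2u\|\le2^{1-N}\|u'\ga_3\|.$$
By \eqref{N}, the gain in $x$ exceeds the possible loss in $y$. So $\mu(B)=f(\te)<f(\tilde\te)\le t$. \qed

\section{Appendix: Estimates on continued fractions}

\noindent{\bf Lemma A.} {\it Let $u,v,w$ be words, with $w$ of length $n$.
\begin{itemize}
\item[\rm(A1)] $\|w^*\|=\|w\|$ and $\frac14\|u\|\,\|v\|\le\|uv\|\le\|u\|\,\|v\|$.
\item[\rm(A2)] $\|w\|\le2^{1-n}$. If the entries of $w$ are at most $T$, then $\|w\|\ge(T+1)^{-2n}$.
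\item[\rm(A3)] On $[0,1]$ we have $\frac14\|w\|\le|\phi_w'|\le\|w\|$, and $\log|\phi_w'|$ is $2$-Lipschitz. In particular, $\frac14\|w\|\le|I(w)|\le\|w\|$.
\item[\rm(A4)] If $x\in I(w)$ is irrational and its partial quotients are at most $T$, then $x$ is at distance at least $\|w\|/(4(T+2))$ from both endpoints of $I(w)$.
\end{itemize}}

\noindent{\bf Proof:} Write $q(w)$ for the denominator $q$ of $w$. The matrix $\left(\begin{smallmatrix}p'&p\\q'&q\end{smallmatrix}\right)$ is the product of the symmetric matrices $\left(\begin{smallmatrix}0&1\\1&a_j\end{smallmatrix}\right)$, and its entries lie in $[0,q]$. Transposing and multiplying such matrices gives $q(w^*)=q(w)$ and $q(u)q(v)\le q(uv)\le2q(u)q(v)$, which is (A1).

The recursion $q_j=a_jq_{j-1}+q_{j-2}$ gives $2q_{j-2}\le q_j\le(a_j+1)q_{j-1}$, hence (A2).

The formula $|\phi_w'(x)|=(q'x+q)^{-2}$, with $0\le q'\le q$, gives (A3).

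For (A4), write $x=\phi_w(x')$. The first two partial quotients of $x'$ are at most $T$, so $\frac1{T+1}\le x'\le1-\frac1{T+2}$. Now apply (A3). \qed

\vskip .2in
\noindent{\bf References}
\vglue .1in

[CF] Cusick, T. and Flahive, M. - The Markoff and Lagrange spectra - Mathematical Surveys and Monographs, n. 30, AMS, 1989.

[CMM] Cerqueira, A., Matheus, C. and Moreira, C.G. - Continuity of Hausdorff dimension across generic dynamical Lagrange and Markov spectra - arXiv:1602.04649.

[D] Dal'bo, F. - Remarques sur le spectre des longueurs d'une surface et comptages - Bol. Soc. Brasil. Mat. v. 30, p. 199-221, 1999.

[F] Freiman, G.A. - Diophantine approximation and the geometry of numbers (in Russian) - Kalinin State University, 1975.

[Fa] Falconer, K. - Techniques in fractal geometry - Wiley, 1997.

[GMR] Glasscock, D., Moreira, J. and Richter, F.K. - A combinatorial proof of a sumset conjecture of Furstenberg - arXiv:2107.10605.

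[H] Hall, M. - On the sum and product of continued fractions - Annals of Math. v. 48, p. 966-993, 1947.

[HS] Hochman, M. and Shmerkin, P. - Local entropy averages and projections of fractal measures - Annals of Math. v. 175, p. 1001-1059, 2012.

[LMMR] Lima, D., Matheus, C., Moreira, C.G. and Roma\~na, S. - Classical and dynamical Markov and Lagrange spectra - World Scientific, 2020.

[Ma] Markov, A. - Sur les formes quadratiques binaires ind\'efinies - Math. Ann. v. 15, p. 381-406, 1879.

[Mo1] Moreira, C.G. - Geometric properties of the Markov and Lagrange spectra - Annals of Math. v. 188, p. 145-170, 2018; arXiv:1612.05782.

[Mo2] Moreira, C.G. - Geometric properties of images of cartesian products of regular Cantor sets by differentiable real maps - arXiv:1611.00933.

[MU] Mauldin, R.D. and Urba\'nski, M. - Dimensions and measures in infinite iterated function systems - Proc. London Math. Soc. v. 73, p. 105-154, 1996.

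[MY] Moreira, C.G. and Yoccoz, J.-C. - Stable intersections of regular Cantor sets with large Hausdorff dimensions - Annals of Math. v. 154, p. 45-96, 2001.

[O] Orponen, T. - Projections of planar sets in well-separated directions - arXiv:1504.07189.

[P] Perron, O. - \"Uber die Approximation irrationaler Zahlen durch rationale II - S.-B. Heidelberg Akad. Wiss., Abh. 8, 1921.

[PS] Peres, Y. and Shmerkin, P. - Resonance between Cantor sets - Ergodic Theory Dynam. Systems v. 29, p. 201-221, 2009.

[S] Shmerkin, P. - Moreira's theorem on the arithmetic sum of dynamically defined Cantor sets - arXiv:0807.3709.

\end{document}
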